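# A geometric characterization of optimal designs for heteroscedastic regression under general criteria and priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Holland-Letz [*Ann. Statist.* **37** (2009) 4088–4103] described locally $c$-optimal designs in heteroscedastic regression by a boundary point of a convex hull of ellipsoids. We extend their theorem to any number of parameters of interest, any prior distribution and any concave homogeneous criterion with a monotone convergence property. This property is automatic for finitely supported priors. The information matrices may be singular, and the model need not satisfy any compactness, continuity or moment condition. In general the relevant boundary point is determined by a contact condition. We then ask when it can be found, as in the classical theorems, by optimizing a function that does not depend on the model. For finitely supported priors this is possible if and only if the reciprocal of the criterion is convex or concave in the covariance matrix. For the prior mean of order $r$ of Kiefer's $\phi_q$-criterion, with at least two parameters of interest and any nondegenerate prior, it is possible if and only if $q$ and $r$ do not lie on opposite sides of $-1$.

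*AMS subject classification.* 62K05.

*Key words and phrases.* Elfving's theorem, heteroscedastic regression, Bayesian optimal design, information function, equivalence theorem.

**1. Introduction.** When both the mean and the variance of a response depend on unknown parameters, one observation usually carries an information matrix of rank two [see Atkinson and Cook (1995)]. The theorem of Elfving (1952), which describes $c$-optimal designs geometrically, was extended to matrices of any rank by Dette and Holland-Letz (2009), Theorem 3.3, and independently by Sagnol (2011). A design is locally $c$-optimal exactly when it represents the point at which the ray through $c$ leaves a convex hull of ellipsoids. This result concerns one linear combination of the parameters and one guess of their value.

Other criteria have been treated family by family. Studden (1971) considered quadratic loss, Dette (1993) the $D$-criterion and geometric means of variances, and Liu and Yue (2020) the $R$-criterion. Dette and Studden (1993) related $E$-optimality to inball points of a matrix-valued Elfving set. Dette, Heiligers and Studden (1995) extended this to minimax criteria, which include Kiefer's criteria between $A$- and $E$-optimality. Dette (1996) introduced an Elfving set of square integrable functions for the Bayesian $c$- and $D$-criteria. Sagnol (2011) extended the results of Studden (1971) and Dette (1993) to higher rank, and gave a cone program for the trace criterion. In each of these geometric results the relevant point is selected by a rule that does not depend on the model: it lies on a given ray, or it is nearest to the origin, or it maximizes a product or a determinant.

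The present paper answers two questions. Is there one Elfving theorem for general criteria and priors? And can the boundary point always be selected by a rule of this kind? The first answer is positive. The second is negative, and we determine where the limit lies.

Section 2 contains the notation. In Section 3 we prove an equivalence theorem and the general Elfving theorem. For a one-point prior the equivalence theorem is essentially that of Pukelsheim (1980). The new difficulty is to construct a supporting hyperplane for a continuum of possibly singular matrices. In Section 4 we give explicit nearest and farthest point descriptions for the Bayesian Kiefer criteria, and then classify the criteria that admit a selection rule. The classification covers all information functions when the prior is finitely supported. For other priors we prove it for the Kiefer family only. Section 5 contains examples. The existence of optimal designs is not studied.

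**2. Optimal designs for heteroscedastic regression models.** Let $\pi$ be a prior on a Borel subset $\Theta$ of a Euclidean space. Local optimality corresponds to a one-point set $\Theta$. If $\Theta$ is finite, all its points are assumed to have positive mass. A *field* is a measurable matrix-valued function on $\Theta$. Algebraic operations, ranks and the Loewner order $\preceq$ are understood pointwise, almost everywhere. We write
$$\langle Y,Z\rangle=\int \operatorname{tr}(Y^TZ)\,d\pi,\qquad \|Y\|^2=\langle Y,Y\rangle .$$

The design space $\mathcal X$ is any measurable space. The information at $x$ is $F(x,\theta)F^T(x,\theta)$, where $F$ is a jointly measurable $p\times k$ matrix, and $F_x$ denotes the field $F(x,\cdot)$. For a normal response with mean $\mu(x,\theta)$ and variance $\sigma^2(x,\theta)$ we have $k=2$ and
$$F=\left(\frac{\nabla_\theta\mu}{\sigma},\ \frac{\nabla_\theta\sigma^2}{\sqrt2\,\sigma^2}\right).\tag{2.1}$$
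A *design* is a probability measure $\xi$ on $\mathcal X$ for which $M(\xi)=\int F_xF_x^T\,d\xi(x)$ is finite almost everywhere.

The parameters of interest are described by a $p\times s$ field $K$ of rank $s$, typically a matrix of gradients. Their information field $C(\xi)$ is defined pointwise by
$$h^TC(\xi)h=\min\{u^TM(\xi)u : K^Tu=h\},\qquad h\in\mathbb R^s\tag{2.2}$$
[see Pukelsheim (1993), Chapter 3]. It is concave in $\xi$. It is nonsingular exactly when $\operatorname{Range}K\subset\operatorname{Range}M(\xi)$, and then $C(\xi)=(K^TM^+(\xi)K)^{-1}$. We call $(\mathcal X,F,K)$ a *model*. Our only assumption on the model is estimability: $C(\eta_0)$ is nonsingular for some design $\eta_0$.

A *criterion* is a positively homogeneous, superadditive map $\Phi$ from the nonnegative definite $s\times s$ fields to $[0,\infty]$ such that
$$\Phi(C+1_{A_n}C')\to\Phi(C+C')\quad\text{whenever } A_n\uparrow\Theta\text{ and }\Phi(C)>0.\tag{2.3}$$
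Criteria are concave and isotonic. For finite $\Theta$, condition (2.3) always holds. A design is *optimal* if it maximizes $\Phi(C(\xi))$ and the maximum, denoted by $\Phi^*$, is positive and finite. We call $\Phi$ *strictly isotonic* if $\Phi(C+C')>\Phi(C)$ whenever $0<\Phi(C)<\infty$ and $0\ne C'\succeq0$.

Let $\phi_q$ be the power mean of order $q$ of the eigenvalues of a matrix, and let $m_r(a)=(\int a^r d\pi)^{1/r}$. Orders $0$ and $\pm\infty$ have their usual meaning, with $m_0(a)=0$ if $\int\log^-a\,d\pi=\infty$. The Bayesian Kiefer criteria are
$$\Phi_{q,r}(C)=m_r(\phi_q(C)),\qquad -\infty\le q\le1,\quad -\infty<r\le1.\tag{2.4}$$
They satisfy (2.3) by monotone or dominated convergence, and the same is true with any information function in place of $\phi_q$. They are strictly isotonic if $q>0$, and also if $q>-\infty$ and $r\le0$. Standardized versions are obtained by rescaling $K(\theta)$.

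An $s\times s$ field $H$ is *normal* at $C$ if $0<\Phi(C)<\infty$ and
$$\langle C,HH^T\rangle=1,\qquad \Phi(C')\le\Phi(C)\langle C',HH^T\rangle\quad\text{for all }C'\succeq0.\tag{2.5}$$
In this case $(CH,H)$ is called a *contact pair* of *level* $\Phi(C)$. Contact pairs depend on the criterion but not on the model.

Finally, for $M\succeq0$ put $v(M,Z)=\int\operatorname{tr}(Z^TM^+Z)\,d\pi$ if $\operatorname{Range}Z\subset\operatorname{Range}M$, and $v(M,Z)=\infty$ otherwise. Equivalently, the integrand is $\sup_Y\operatorname{tr}(2Y^TZ-Y^TMY)$. Hence (2.2) gives
$$v(M(\xi),KL)=v(C(\xi),L)\tag{2.6}$$
for every $s\times s$ field $L$.

**3. Elfving's theorem for general criteria.** We begin with the equivalence theorem.

THEOREM 3.1. *A design $\xi^*$ is optimal if and only if there is a $p\times s$ field $U$ such that $H=K^TU$ is normal at $C(\xi^*)$ and*
$$\|F_x^TU\|\le1\quad\text{for all }x\in\mathcal X.\tag{3.1}$$
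*In this case every optimal design $\xi$ satisfies $M(\xi)U=KC(\xi)H$, and equality holds in (3.1) for $\xi$-almost all $x$.*

PROOF. Put $C^*=C(\xi^*)$ and $Q_\xi(U)=\langle M(\xi),UU^T\rangle=\int\|F_x^TU\|^2d\xi$. If $U$ exists, then every design satisfies
$$\Phi(C(\xi))/\Phi(C^*)\le\langle C(\xi),HH^T\rangle\le Q_\xi(U)\le1,\tag{3.2}$$
so $\xi^*$ is optimal. For an optimal $\xi$ all three inequalities are equalities. Since $M(\xi)-KC(\xi)K^T\succeq0$, this gives the last assertions. The converse is proved in two steps.

*Step 1: there is a normal $H$ at $C^*$ with $\langle C(\xi),HH^T\rangle\le1$ for all $\xi$.*

Let $B=C^*+C(\eta_0)$. Let $\mathcal B$ be the space of symmetric fields $Y$ with $-tB\preceq Y\preceq tB$ for some constant $t$, normed by the least such $t$. The map $Y\mapsto B^{-1/2}YB^{-1/2}$ identifies $\mathcal B$ with a finite power of $L^\infty(\pi)$. The convex sets
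$$\{Y\in\mathcal B: Y\preceq C(\xi)\text{ for some }\xi\},\qquad \{Y\in\mathcal B:Y\succeq0,\ \Phi(Y)>\Phi^*\}$$
are disjoint. The second contains $2C^*$. The first contains every $Y\preceq B/2$ in $\mathcal B$, and hence a neighbourhood of zero. Thus there is a continuous positive functional $\ell$ that is at most $1$ on the first set and at least $1$ on the second. By homogeneity,
$$\Phi(Y)\le\Phi^*\ell(Y),\qquad 0\preceq Y\in\mathcal B.\tag{3.3}$$

We now remove the finitely additive part of $\ell$, a device familiar from Bewley (1972). By Yosida and Hewitt (1952), a continuous functional on $L^\infty(\pi)$ is the sum of an integral functional and a functional that vanishes on all functions supported by $A_n$, for some sequence $A_n\uparrow\Theta$. Applying this to each coordinate, we obtain a field $D$ and sets $A_n\uparrow\Theta$ with
$$\ell(1_{A_n}Y)=\langle1_{A_n}Y,D\rangle,\qquad Y\in\mathcal B.$$
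Positivity of $\ell$ gives $D\succeq0$.

For any field $C\succeq0$, let $C_n$ equal $C$ on $A_n\cap\{C\preceq nB\}$ and zero elsewhere. Then $\ell(C_n)\uparrow\langle C,D\rangle$. In particular $\langle C(\xi),D\rangle\le1$ for all $\xi$. Moreover, (2.3) and (3.3) give, for $\delta>0$,
$$\Phi(C)\le\Phi(\delta C^*+C)=\lim_n\Phi(\delta C^*+C_n)\le\Phi^*(\delta+\langle C,D\rangle).$$
Let $\delta\to0$. The choice $C=C^*$ shows that $\langle C^*,D\rangle=1$, so $H=D^{1/2}$ has the required properties.

*Step 2: there is a field $U$ with $K^TU=H$ that satisfies (3.1).*

Choose a countable set $\{x_j\}$ maximizing the prior mean of the dimension of $\sum_j\operatorname{Range}F_{x_j}$. The maximum is attained by the union of a maximizing sequence of countable sets. Let $P$ be the orthogonal projection onto this sum. Maximality gives $PF_x=F_x$ almost everywhere, for each $x$. By Fubini's theorem $PM(\xi)=M(\xi)$ for each design, and estimability gives $PK=K$.

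By the Borel–Cantelli lemma, sufficiently rapidly decreasing positive weights on the $x_j$ define a design $\eta$. It satisfies $\operatorname{Range}M(\eta)=\operatorname{Range}P$. The fields $U=PU$ with $Q_\eta(U)<\infty$ form a Hilbert space $\mathcal H$ with squared norm $Q_\eta$. For $\delta>0$ define
$$T(\xi,\delta)=\{U\in\mathcal H:K^TU=H,\ Q_\xi(U)\le1+\delta\}.$$
These sets are convex. They are closed by Fatou's lemma, because a convergent sequence in $\mathcal H$ has an almost everywhere convergent subsequence. The set $T(\eta,1)$ is bounded and hence weakly compact. It therefore suffices to prove the finite intersection property: a point common to all the sets satisfies (3.1), as one-point designs show.

Fix $\delta$ and designs $\xi_0=\eta,\xi_1,\dots,\xi_n$. For a mixture $\xi=\sum\lambda_i\xi_i$ with positive weights, the field $U_\xi=M^+(\xi)KC(\xi)H$ satisfies
$$K^TU_\xi=H,\qquad \sum_i\lambda_iQ_{\xi_i}(U_\xi)=\langle C(\xi),D\rangle\le1.\tag{3.4}$$
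In particular $U_\xi\in\mathcal H$. Let $\mathcal Y$ consist of the vectors $y\in\mathbb R^{n+1}$ for which some $U\in\mathcal H$ with $K^TU=H$ has $Q_{\xi_i}(U)\le y_i$ for all $i$. This is a nonempty convex subset of the nonnegative orthant.

If $\bigcap_iT(\xi_i,\delta)$ were empty, separation would give a probability vector $\lambda$ with $\lambda^Ty\ge1+\delta$ on $\mathcal Y$. After mixing $\lambda$ slightly with the uniform vector, we would have positive weights with $\lambda^Ty>1$ on $\mathcal Y$. This contradicts (3.4). □

We turn to the geometry. A design $\xi$ *represents* a $p\times s$ field $Z$ if
$$Z=\int F_x\varepsilon_x\,d\xi(x)\tag{3.5}$$
for a jointly measurable family of $k\times s$ fields with $\|\varepsilon_x\|\le1$. The *Elfving set* $\mathcal R$ consists of all represented fields, that is, of the barycentres of the ellipsoids $\{F_x\varepsilon:\|\varepsilon\|\le1\}$.

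By the Cauchy–Schwarz inequality and its converse, (3.1) holds if and only if $\langle U,Z\rangle$ exists and is at most $1$ for all $Z\in\mathcal R$. If also $\langle U,Z\rangle=1$ for some $Z\in\mathcal R$, we say that $U$ *supports* $\mathcal R$ at $Z$, and we write $Z\in\partial\mathcal R$. In every representation of such a point, $\|\varepsilon_x\|=1$ for $\xi$-almost all $x$. For finite $\Theta$, the set $\mathcal R$ is the convex hull of the ellipsoids, and $\partial\mathcal R$ consists of its points on the relative boundary.

LEMMA 3.2. *(a) If $\xi$ represents $Z$, then $v(M(\xi),Z)\le1$.*

*(b) If $U$ supports $\mathcal R$ at $Z$, then $v(M(\xi),Z)\ge1$ for every design. Equality holds if and only if $\xi$ represents $Z$, and then $Z=M(\xi)U$.*

PROOF. Write $M=M(\xi)$. Pointwise on $\Theta$, (3.5) gives
$$\operatorname{tr}(2Y^TZ-Y^TMY)\le\int\operatorname{tr}(\varepsilon_x^T\varepsilon_x)\,d\xi$$
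for all $Y$. Taking the supremum and integrating proves (a). In (b), if $v(M,Z)$ is finite, then
$$0\le v(M,Z-MU)=v(M,Z)-2+Q_\xi(U)\le v(M,Z)-1.$$
Thus $v(M,Z)\ge1$. Equality forces $Z=MU$, which is (3.5) with $\varepsilon_x=F_x^TU$. The converse follows from (a). □

THEOREM 3.3. *A design $\xi$ is optimal if and only if there is a contact pair $(L,H)$ such that*

1. *$\xi$ represents $KL$;*
2. *some field $U$ with $K^TU=H$ supports $\mathcal R$ at $KL$;*
3. *the pair has level $\Phi(C(\xi))$.*

*If $H$ is nonsingular, condition 3 follows from conditions 1 and 2. This is always the case for a strictly isotonic criterion.*

PROOF. If $\xi$ is optimal, take $U$ and $H$ from Theorem 3.1 and put $L=C(\xi)H$. Then $KL=M(\xi)U$ is represented with $\varepsilon_x=F_x^TU$, and $\langle U,KL\rangle=1$. Conditions 1–3 follow.

Conversely, let $L=C_0H$ with $H$ normal at $C_0$, and assume conditions 1 and 2. As in (3.2), no design has a criterion value above $\Phi(C_0)$. Condition 3 therefore implies optimality.

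By Lemma 3.2, $M(\xi)U=KL$. This is the Lagrange condition for the columns of $U$ in the convex problem (2.2). These columns are thus minimizers, so $M(\xi)U=KC(\xi)H$. Consequently $C(\xi)H=C_0H$, and $C(\xi)=C_0$ if $H$ is nonsingular.

Finally, let $N$ be the orthogonal projection onto the kernel of $H^T$. Then (2.5) gives $\Phi(C_0+N)\le\Phi(C_0)$. For a strictly isotonic criterion this forces $N=0$. □

For the $c$-criterion the contact condition reduces to the intersection with a ray.

COROLLARY 3.4. *Let $s=1$ and $K=c$. A design $\xi$ minimizes the prior mean $v(M(\xi),c)$ of $c^TM^-(\xi)c$, with a finite minimum, if and only if it represents a point $\gamma c\in\partial\mathcal R$, where $\gamma>0$ is a constant. The minimum is $\gamma^{-2}$. In model (2.1) the representation reads*
$$\gamma c=\int\left\{\varepsilon_1\frac{\nabla_\theta\mu}{\sigma}+\varepsilon_2\frac{\nabla_\theta\sigma^2}{\sqrt2\,\sigma^2}\right\}d\xi,\qquad \int(\varepsilon_1^2+\varepsilon_2^2)\,d\pi=1\quad\xi\text{-a.e.}$$

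PROOF. Sufficiency is Lemma 3.2(b). For necessity take $\Phi=m_{-1}$. Insert $C'=(1+t1_A)C$ into (2.5) and differentiate at $t=0$. This gives $CH^2=\Phi(C)/C$, so the contact point satisfies $L^2=\Phi^*$. Multiplying $L$, $U$ and $\varepsilon_x$ by the sign of $L$ completes the proof. □

For a one-point prior this is the theorem of Dette and Holland-Letz (2009). For the Bayesian $c$-criterion with $k=1$, compare Dette (1996).

REMARK 3.5. Maximin criteria over a finite set $\Theta$ are covered directly. For compact parameter sets one can use a least favourable prior, as in Dette, Haines and Imhof (2007). Suppose that $\mathcal X$ and $\Theta$ are compact metric spaces, that $F$ and $K$ are continuous, and that $K$ and $M(\eta_0)$ have full rank everywhere. Let $\phi$ be an information function, and let $\xi^*$ maximize $\inf_\theta\phi(C(\xi))$, with value $t^*$.

The continuous minorants of the functions $\phi(C(\xi))$ form a convex set disjoint from $\{f:\min f>t^*\}$. Hence there is a prior $\pi$ under which all these minorants have mean at most $t^*$. The function $\phi(C((1-\delta)\xi+\delta\eta_0))$ is continuous and at least $(1-\delta)\phi(C(\xi))$. Therefore $\int\phi(C(\xi))\,d\pi\le t^*$ for all $\xi$.

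Thus $\xi^*$ satisfies the conditions of Theorem 3.3 for the criterion $\int\phi\,d\pi$, and $\phi(C(\xi^*))$ equals its infimum $\pi$-almost everywhere. Conversely, these two properties clearly imply maximin optimality.

**4. Nearest and farthest points of the Elfving set.** Theorem 3.3 involves both a point and a hyperplane. We now ask when the point can be selected on its own. Put
$$\mathcal S=\{L:KL\in\mathcal R\},\qquad\partial\mathcal S=\{L:KL\in\partial\mathcal R\}.$$
Let $g$ be a $[0,\infty]$-valued function of $s\times s$ fields with $g(CH)=\Phi(C)$ whenever $H$ is normal at $C$. We call $g$

- an *outer gauge* if $g(L)\le\Phi(C)$ whenever $v(C,L)\le1$;
- an *inner gauge* if $g(L)\ge\Phi(C)v(C,L)$ whenever $0<\Phi(C)<\infty$.

THEOREM 4.1. *Suppose that an optimal design exists.*

*(a) For an outer gauge, $\Phi^*=\max_{\mathcal S}g=\max_{\partial\mathcal S}g$. A design is optimal if and only if it represents $KL$ for a maximizer $L$.*

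*(b) For an inner gauge, $\Phi^*=\min_{\partial\mathcal S}g$. Every optimal design represents $KL$ for every minimizer $L$. If $\Phi$ is strictly isotonic, this property characterizes the optimal designs.*

PROOF. By Theorem 3.3, each optimal design represents some $KL\in\partial\mathcal R$ with $g(L)=\Phi^*$.

In (a), if $\xi$ represents $KL$, then Lemma 3.2(a) and (2.6) give $g(L)\le\Phi(C(\xi))\le\Phi^*$. This proves the assertion.

In (b), for $L\in\partial\mathcal S$ and optimal $\xi$, Lemma 3.2(b) gives $g(L)\ge\Phi^*v(C(\xi),L)\ge\Phi^*$. Equality implies that $\xi$ represents $KL$. The last statement follows because the contact point of Theorem 3.3 is a minimizer. □

For the criteria (2.4) the gauges are explicit. Put $t'=t/(t+1)$, with $(-\infty)'=1$.

THEOREM 4.2. *For any prior, the function*
$$g(L)=s\,m_{r'}(\phi_{q'}(LL^T))$$
*is an outer gauge of $\Phi_{q,r}$ if $q,r\ge-1$, where $(-1)'=-\infty$. It is an inner gauge if $q,r\le-1$, where $(-1)'=+\infty$.*

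PROOF. The Hölder inequalities for matrix means [see Pukelsheim (1993), Chapter 6] and for power means give
$$s\phi_{q'}(LL^T)\le\phi_q(C)\operatorname{tr}(L^TC^{-1}L),\qquad m_{r'}(ab)\le m_r(a)\int b\,d\pi$$
for $q,r\ge-1$. Both inequalities are reversed for $q,r\le-1$. The first extends to singular $C$ with $\operatorname{Range}L\subset\operatorname{Range}C$ by using $C+\delta I$. For $q,r\le-1$, the condition $\Phi_{q,r}(C)>0$ forces $C$ to be nonsingular. This proves the gauge inequalities.

Now let $H$ be normal at $C$. Put $D=HH^T$, $a=\phi_q(C)$ and $w=a^r/\int a^rd\pi$. Insert
$$C'=C+t1_AC^{1/2}YC^{1/2}$$
into (2.5), with $Y$ a constant symmetric matrix. This field lies between $(1-O(|t|))C$ and $(1+O(|t|))C$, uniformly in $\theta$, which permits differentiation under the integral. For $q>-\infty$ we obtain
$$C^{1/2}DC^{1/2}=wC^q/\operatorname{tr}C^q\quad\text{on }\{a>0\},$$
and $C^{1/2}DC^{1/2}=0$ elsewhere. For $q=-\infty$, the choice $Y=I$ gives $\operatorname{tr}(CD)=w$, and the choice $C'=aI$ gives $(C-aI)D=0$. In all cases $s\phi_{q'}(CDC)=wa$. Hence $g(CH)=m_{r'}(wa)=m_r(a)$. □

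Thus the local Kiefer criteria correspond to nearest points for $q\le-1$, as in Dette, Heiligers and Studden (1995), and to farthest points on the whole remaining range $-1\le q\le1$.

One might hope that some other function $g$ handles the remaining criteria. To settle this, we impose no regularity on $g$ and ask very little of it. Call $\Phi$ *rankable* over a class of models if there is a map $g$ from the $s\times s$ fields into a totally ordered set with the following property. In every model of the class that has an optimal design, $g$ attains its maximum on $\partial\mathcal S$, and for each maximizer $L$ at least one optimal design represents $KL$.

THEOREM 4.3. *Let $\Theta$ be finite, and let $\Phi$ be finite, upper semicontinuous and not identically zero. For positive definite fields $V$ put $\Psi(V)=1/\Phi(V^{-1})$. The following statements are equivalent.*

*(i) $\Psi$ is convex or concave.*

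*(ii) $\Phi$ has an inner or an outer gauge.*

*(iii) $\Phi$ is rankable over all models.*

*(iv) $\Phi$ is rankable over the models with $k=2$ and finite design space.*

PROOF. Theorem 4.1 shows that (ii) implies (iii), and (iii) trivially implies (iv). Note that $\Psi$ is positive, homogeneous, isotonic and locally Lipschitz.

*Proof that (i) implies (ii).* Let $g(L)$ be the supremum of $\Phi(C)v(C,L)$ over positive definite $C$ in the convex case, and the infimum in the concave case. The inner or outer gauge inequality follows for all $C\succeq0$ by using $C+\delta I$ and upper semicontinuity.

Let $H$ be normal at $C_0$ and put $L=C_0H$, so that $v(C_0,L)=1$. For positive definite $C$ and small $|t|$ define
$$C_t=C_0-tC_0(C+tC_0)^{-1}C_0.$$
If $C_0$ is nonsingular, then $C_t^{-1}=C_0^{-1}+tC^{-1}$. Therefore
$$\frac1{\Phi(C_t)}\le\frac1{\Phi(C_0)}+\frac t{\Phi(C)}$$
for $t>0$ in the convex case, by subadditivity of $\Psi$, and for $t<0$ in the concave case, by superadditivity. For singular $C_0$ the inequality follows by using $C_0+\delta I$, since the corresponding fields decrease to $C_t$ as $\delta\downarrow0$.

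On the other hand, (2.5) gives $\Phi(C_t)\le\Phi(C_0)\{1-tv(C,L)+O(t^2)\}$. Hence
$$t\,v(C,L)\le t\,\Phi(C_0)/\Phi(C)+O(t^2).$$
Thus $\Phi(C)v(C,L)\le\Phi(C_0)$ in the convex case, and the reverse inequality holds in the concave case. Together with the gauge inequality at $C_0$, this yields $g(L)=\Phi(C_0)$.

*Proof that (iv) implies (i).* We construct models that force comparisons between values of $g$, and then exclude cycles of comparisons. The use of cycles comes from revealed preference theory and cyclic monotonicity [see Afriat (1967) and Rockafellar (1970), Section 24].

Let $\mathcal D$ be the cone of points of differentiability of $\Psi$, which has full measure. For $V\in\mathcal D$ let $W(V)$ be the gradient of $\log\Psi$ with respect to $\langle\cdot,\cdot\rangle$. Then
$$W(V)\succeq0,\qquad\langle V,W(V)\rangle=1,\qquad W(e^uV)=e^{-u}W(V).$$
The gradient of $\log\Phi$ at $V^{-1}$ is $VW(V)V$. By concavity and homogeneity, $VW(V)^{1/2}$ is normal at $V^{-1}$.

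*Step 1: decompositions.* Fix $V\in\mathcal D$ and put $W=W(V)$, $L=W^{1/2}$. A *decomposition* of a positive definite field is a representation of it as a finite sum of fields $B_i\succeq0$, of rank at most two at each $\theta$, with $b_i:=\langle B_i,W\rangle>0$.

Let $Y$ be positive definite and let $\Delta$ be symmetric with $\langle Y,\Delta\rangle=0$. We claim that $Y$ has a decomposition with
$$\langle B_i,\Delta\rangle=0\quad\text{for all }i.\tag{4.1}$$
Choose a field $J$ with $JJ^T=Y$ and $J^T\Delta J$ diagonal. The rank-one fields $2^{-s}Jzz^TJ^T$, $z\in\{-1,1\}^s$, sum to $Y$ and are orthogonal to $\Delta$. At least one has positive inner product with $W$. Distributing that one equally among the others proves the claim.

Next choose a field $B_0\succeq0$ of rank at most one with $\langle B_0,W\rangle>0$. Let $\mathcal Q$ consist of the fields that equal $(e_j+e_l)(e_j+e_l)^T$, for some $j\le l$, at one point of $\Theta$ and vanish elsewhere. A decomposition of $V$ is *rich* if it contains positive multiples of $B_0$ and of all $B_0+Q$, $Q\in\mathcal Q$. Rich decompositions exist: subtract small multiples of these fields from $V$, and apply the claim to the remainder with $\Delta=0$. The terms of a rich decomposition span all symmetric fields.

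*Step 2: test models.* Given a rich decomposition $V=\sum_{i=1}^nB_i$, let $\mathcal X=\{1,\dots,n\}$ and $p=2n$. Let $F_i$ be the $i$th pair of columns of $I_{2n}$. Let $K$ consist of $2\times s$ blocks $K_i$ with $K_i^TK_i=b_iB_i$.

A design $w$ represents $KL'$ exactly when $\|K_iL'\|\le w_i$ for all $i$. Hence
$$\partial\mathcal S=\{L':\rho(L'L'^T)=1\},\qquad\rho(W')=\sum_i\sqrt{b_i\langle B_i,W'\rangle}.\tag{4.2}$$
The weights $b=(b_i)$ sum to one, and $C(b)=V^{-1}$. The field $U$ with blocks $K_iL/b_i$ satisfies $K^TU=VL$ and $\|F_i^TU\|=1$. Thus $b$ is optimal by Theorem 3.1.

It is the only optimal design. Indeed, if $w$ is optimal, that theorem gives $M(w)U=K\Lambda$ for some field $\Lambda$. With $t_i=w_i/b_i$ this implies
$$B_i(\Lambda-t_iL)=0\quad\text{for all }i.$$
A sum of nonnegative definite matrices annihilates a vector only if each summand does. Since $B_0L\ne0$, the numbers $t_i$ belonging to $B_0$ and to the fields $B_0+Q$ have a common value $t$. It follows that $Q(\Lambda-tL)=0$ for all $Q\in\mathcal Q$, so $\Lambda=tL$. Every $B_iL$ is nonzero, so all $t_i$ equal $t$, and $w=b$.

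If $b$ represents $KL'$ with $L'\in\partial\mathcal S$, then $\|K_iL'\|=b_i$ for all $i$. This means $\langle B_i,L'L'^T-W\rangle=0$ for all $i$, and hence $L'L'^T=W$.

Now let $g$ be as in (iv). Its maximizers in the test model lie in $\{L':L'L'^T=W\}$, which is a subset of $\partial\mathcal S$. Therefore
$$G(W)=\max\{g(L'):L'L'^T=W\}$$
exists for every $W\in W(\mathcal D)$, and
$$G(W)>G(W')\quad\text{if }W'\in W(\mathcal D),\ W'\ne W,\ \rho(W')=1.\tag{4.3}$$

*Step 3: comparisons.* For $V'\in\mathcal D$ put
$$W'=W(V'),\qquad\tau=\langle V,W'\rangle>0,\qquad a(V,V')=\log\tau.$$
Suppose that $W'$ is not proportional to $W$. For a rich decomposition, the Cauchy–Schwarz inequality gives $\rho(W')<\sqrt\tau$. The inequality is strict because the $B_i$ span all symmetric fields. For a decomposition satisfying (4.1) with $\Delta=W'-\tau W$, the sum in (4.2) equals $\sqrt\tau$.

Multiply the terms of the first decomposition by $\lambda\in(0,1)$ and those of the second by $1-\lambda$, and take the union. This is a rich decomposition, and its value of $\rho(W')$ is the corresponding convex combination of the two values. So $\log\rho(W')^2$ takes every value in an interval $(a(V,V')-\delta,\,a(V,V'))$ with $\delta>0$. Apply (4.3) with $e^uV$ and $e^uB_i$ in place of $V$ and $B_i$. We obtain
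$$G(e^{-u}W)>G(e^{-u-h}W')\tag{4.4}$$
for all real $u$ and all $h$ in this interval.

If $W'$ is proportional to $W$, then $W'=\tau W$, and the two sides of (4.4) are equal for $h=a(V,V')$.

*Step 4: cycles.* Give a closed walk $V_0,V_1,\dots,V_N=V_0$ in $\mathcal D$ the weight $\alpha=\sum_ja(V_{j-1},V_j)$. Put
$$\Gamma=\{h:G(e^{-u}W(V_0))>G(e^{-u-h}W(V_0))\text{ for all }u\}.$$
This set is closed under addition and does not contain zero. If $\alpha\neq0$, some step of the walk joins nonproportional gradients. Step 3 then shows that $\Gamma$ contains an interval $(\alpha-\delta,\alpha)$.

Suppose that closed walks of both signs exist. We may give them the same base point, by travelling to the second walk, repeating it sufficiently often, and returning. Then $\Gamma$ contains a positive and a negative rational number, and hence zero. This is a contradiction. Thus all weights are nonpositive, or all are nonnegative.

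*Step 5: convexity or concavity.* For positive definite $V,V'$ put $C(t)=(1-t)V'^{-1}+tV^{-1}$. By Fubini's theorem, for almost every pair $(V,V')$ the function $\Phi$ is differentiable at $C(0)$, at $C(1)$ and at almost every $C(t)$. Fix such a pair. Choose partitions $0=t_0<\dots<t_N=1$ consisting of such values of $t$, with mesh tending to zero.

Write $C_j=C(t_j)$, $V_j=C_j^{-1}$ and $\psi(t)=\log\Phi(C(t))$. We have $W(V_j)=C_j\nabla\log\Phi(C_j)C_j$ and
$$C_jC_{j-1}^{-1}C_j=C_j+(C_j-C_{j-1})+O((t_j-t_{j-1})^2).$$
Therefore, uniformly in $j$,
$$a(V_{j-1},V_j)=\psi'(t_j)(t_j-t_{j-1})+O((t_j-t_{j-1})^2).$$
Since $\psi$ is concave with bounded derivative, the sum over $j$ tends to $\psi(1)-\psi(0)=\log\{\Psi(V')/\Psi(V)\}$. Close the walk by a single step from $V$ to $V'$. The weights of these closed walks tend to
$$\log\{\langle V,\nabla\Psi(V')\rangle/\Psi(V)\}.$$

If all weights are nonpositive, then $\Psi(V)\ge\langle V,\nabla\Psi(V')\rangle$ for almost every pair. By continuity this holds for almost every $V'$ and all $V$, with equality at $V=V'$. A continuous function with a linear minorant touching it at each point of a dense set is convex. If all weights are nonnegative, the same argument gives concavity. □

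REMARK 4.4. The test models have the form (2.1). They describe $n$ normal groups with means $\mu_i$ and variances $\exp(\sqrt2\beta_i)$, at parameter values with $\beta=0$. Allowing $g$ to depend on $p$ and $K$ would not change the theorem. The contradiction in Step 4 uses only finitely many models. By adding zero rows to $F$ and $K$ and multiplying both by a nonsingular field, these can all be given the same $p$ and $K=(I_s,0)^T$, without changing $\mathcal S$ or the optimal designs.

For the Kiefer family the classification extends to all priors, and shows that the range in Theorem 4.2 cannot be enlarged.

COROLLARY 4.5. *Let $s\ge2$, and suppose that $\pi$ is not a point mass. Then $\Phi_{q,r}$ is rankable over all models if and only if $q,r\ge-1$ or $q,r\le-1$.*

PROOF. Sufficiency follows from Theorems 4.1 and 4.2. For necessity, split $\Theta$ into two sets $\Theta_1,\Theta_2$ of positive mass. Call a field *simple* if it is constant on each of them.

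On constant fields $\Psi=\phi_{-q}$, and on simple multiples of the identity $\Psi=m_{-r}$. If $q$ and $r$ lie on opposite sides of $-1$, one of these restrictions is not convex and the other is not concave. It therefore suffices to establish (4.3) for simple $W,W'$, where $g$ is now defined on all fields. Steps 3–5 then give a contradiction.

A simple field that is normal with respect to simple fields is normal with respect to all fields. Indeed, averaging a bounded field over the two sets cannot decrease $\Phi_{q,r}$, by Jensen's inequality. This gives (2.5) for bounded $C'$, and (2.3), applied to $\delta I+C'$, gives it in general.

Enlarge a test model by design points with matrices $(1+f-\|f\|^2)^{1/2}F_i$. Here $f$ ranges over the nonzero functions
$$t\{1_A-\pi(A\mid\Theta_j)\}1_{\Theta_j},\qquad j=1,2,$$
with $t\in[-1/2,1/2]$ rational and $A$ in a countable generating algebra.

Let $L'L'^T$ be simple with $\rho(L'L'^T)=1$. The field with blocks $K_iL'/\|K_iL'\|$, where $0/0=0$, satisfies (3.1), with strict inequality at the new points. Hence $L'\in\partial\mathcal S$. Taking $L'=L$ shows that optimal designs avoid the new points, so $b$ remains the unique optimal design.

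Suppose that $b$ represents an arbitrary $KL'\in\partial\mathcal R$. By Lemma 3.2, the supporting field has blocks $U_i'=K_iL'/b_i$, each of norm one. At the new points, (3.1) reads
$$\int f\operatorname{tr}(U_i'^TU_i')\,d\pi\le\|f\|^2.$$
Letting $t\to0$ from both sides shows that the integral vanishes. Thus each function $\operatorname{tr}(B_iL'L'^T)$ is simple, and so is $L'L'^T$. As in Step 2, $L'L'^T=W$, and (4.3) follows. □

**5. Examples.**

5.1. *An elimination model with constant coefficient of variation.* Let $\mu=\exp(\theta_1-\theta_2x)$ and $\sigma=e^{\theta_3}\mu$ on $\mathcal X=[0,\infty)$. Then $F_x=K_x\Delta$, where
$$K_x=\begin{pmatrix}1&1\\-x&-x\\0&1\end{pmatrix},\qquad\Delta=\operatorname{diag}(e^{-\theta_3},\sqrt2).$$
To estimate $\log\mu$ and $\log\sigma$ at time $x_0$, take $K=K_{x_0}$. The one-point design at $x_0$ has $C=\Delta^2$. For any criterion with a normal $H$ at $\Delta^2$, put
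$$U=\begin{pmatrix}1&0\\0&0\\-1&1\end{pmatrix}H.$$
Then $K^TU=H$ and $\|F_x^TU\|=\|\Delta H\|=1$ for all $x$. Hence $U$ supports $\mathcal R$ at $K\Delta^2H=F_{x_0}\Delta H$, and the design is optimal by Theorem 3.3. Here $F$ is unbounded, and the information matrix of the optimal design is singular at every parameter value.

5.2. *Criteria without a selection rule.* Let $s\ge2$, and let $\Theta$ be finite with at least two points. The maximin $D$-criterion, standardized or not, has
$$\Psi(V)=\max_\theta\{\det V(\theta)\}^{1/s}.$$
This function is not convex on constant fields and not concave on multiples of the identity. Theorem 3.3 characterizes the optimal designs, but by Theorem 4.3 no model-independent ranking selects the boundary point.

The same can happen in a local problem. For $s=2$ and $\Phi=(\phi_0\phi_{-\infty})^{1/2}$ we have $\Psi(\operatorname{diag}(a,1))=\max(a^{1/4},a^{3/4})$, which is neither convex nor concave.

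5.3. *Limits of Theorem 3.3.* Condition 3 cannot be omitted in general. Consider local $E$-optimality with $K=I_2$ and three design points with information matrices $\operatorname{diag}(1,2)$, $I_2$ and $\operatorname{diag}(1,1/2)$. The second one-point design is optimal and the third is not. If the second represents a boundary point $L$, then Lemma 3.2(b), applied to the first two, forces the second row of $L$ to vanish. The third design then represents $L$ as well.

Condition (2.3) cannot be omitted either. Let $\pi$ be uniform on $(0,1)$, let $s=1$ and $\Phi=\operatorname{ess\,inf}$, and let the only design have $C=1+\theta$. A normal would satisfy both $\int(1+\theta)H^2d\pi=1$ and $\int H^2d\pi\ge1$, which is impossible.

Finally, supporting fields need not be square integrable. With the same prior, take a one-point design space and $F=K=\theta$. The only field supporting $\mathcal R$ at the point $K$ of Corollary 3.4 is $U=1/\theta$.

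## References

AFRIAT, S. N. (1967). The construction of utility functions from expenditure data. *Internat. Econom. Rev.* **8** 67–77.

ATKINSON, A. C. and COOK, R. D. (1995). $D$-optimum designs for heteroscedastic linear models. *J. Amer. Statist. Assoc.* **90** 204–212.

BEWLEY, T. F. (1972). Existence of equilibria in economies with infinitely many commodities. *J. Econom. Theory* **4** 514–540.

DETTE, H. (1993). Elfving's theorem for $D$-optimality. *Ann. Statist.* **21** 753–766.

DETTE, H. (1996). A note on Bayesian $c$- and $D$-optimal designs in nonlinear regression models. *Ann. Statist.* **24** 1225–1234.

DETTE, H., HAINES, L. M. and IMHOF, L. A. (2007). Maximin and Bayesian optimal designs for regression models. *Statist. Sinica* **17** 463–480.

DETTE, H., HEILIGERS, B. and STUDDEN, W. J. (1995). Minimax designs in linear regression models. *Ann. Statist.* **23** 30–40.

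DETTE, H. and HOLLAND-LETZ, T. (2009). A geometric characterization of $c$-optimal designs for heteroscedastic regression. *Ann. Statist.* **37** 4088–4103.

DETTE, H. and STUDDEN, W. J. (1993). Geometry of $E$-optimality. *Ann. Statist.* **21** 416–433.

ELFVING, G. (1952). Optimum allocation in linear regression theory. *Ann. Math. Statist.* **23** 255–262.

LIU, X. and YUE, R.-X. (2020). Elfving's theorem for $R$-optimality of experimental designs. *Metrika* **83** 485–498.

PUKELSHEIM, F. (1980). On linear regression designs which maximize information. *J. Statist. Plann. Inference* **4** 339–364.

PUKELSHEIM, F. (1993). *Optimal Design of Experiments.* Wiley, New York.

ROCKAFELLAR, R. T. (1970). *Convex Analysis.* Princeton Univ. Press.

SAGNOL, G. (2011). Computing optimal designs of multiresponse experiments reduces to second-order cone programming. *J. Statist. Plann. Inference* **141** 1684–1708.

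STUDDEN, W. J. (1971). Elfving's theorem and optimal designs for quadratic loss. *Ann. Math. Statist.* **42** 1613–1621.

YOSIDA, K. and HEWITT, E. (1952). Finitely additive measures. *Trans. Amer. Math. Soc.* **72** 46–66.
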